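\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\id{\operatorname{id}}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\K{\mathcal K}
\newcommand\KL{\mathcal{KL}}
\newcommand\Ki{\mathcal K_\infty}
\newcommand\V{\mathcal V}
\newcommand\nrm[1]{\|#1\|_\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Exponential Stability up to Coordinates and the Reach of\\ Small-Gain Theorems in Discrete Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relaxed small-gain conditions are known to be necessary for exponential input-to-state stability (ISS). For differential equations, ISS and exponential ISS agree up to a change of coordinates. This paper determines what remains of that equivalence for difference equations. The dynamics are continuous, and continuously differentiable near the origin for zero input; neither invertibility nor hyperbolicity is assumed. We show that every ISS system is semiglobally exponentially ISS in suitable coordinates. Every globally asymptotically stable system on $\R^n$ can be followed by a filter with at most $2n+19$ states so that the cascade is topologically conjugate to a map that halves the norm, at least, in each step. The cascade then satisfies the classical small-gain condition with linear gains. With inputs no such theorem is possible: we give a smooth ISS system on $\R^4$ that has no exponentially ISS extension of any finite dimension, and no extension that satisfies a finite-step small-gain condition formulated with norms. The obstruction is cohomological.
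\end{abstract}

\begingroup\small
\textbf{Keywords:} input-to-state stability, small-gain conditions, discrete-time nonlinear systems, changes of coordinates, dynamic extensions
\endgroup

\section{Introduction}

Small-gain theorems reduce the stability of a large-scale system to a condition on the gains between its components. Within the theory of input-to-state stability (ISS) \cite{Son89} they go back to \cite{JTP94}; see \cite{JW01} for discrete time and \cite{DRW10} for general networks. The classical theorems need every component to be ISS, which makes them conservative. Geiselhart and Wirth \cite{GW16}, building on \cite{AP98,GL15,GLW15}, dropped this requirement by asking for a decrease only after a fixed number of steps. For exponentially ISS (expISS) systems they proved that their conditions are also necessary, with norms as Lyapunov-type functions and with linear gains. The converse results in \cite{GLW15,NGGRW18} go beyond the exponential case, but assume in addition a uniform decay after a fixed number of steps.

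For differential equations the restriction to the exponential case is only a matter of coordinates. Gr\"une, Sontag and Wirth \cite{GSW99} showed that in dimensions $n\neq4,5$ every globally asymptotically stable (GAS) system can be transformed into an exponentially stable one, and every ISS system into an expISS one. For the remaining dimensions see \cite{Jon24,KS25}. A discrete-time version of this theorem would make the conditions of \cite{GW16} necessary for all ISS systems, up to coordinates.

The continuous-time proof rests on Wilson's observation that level sets of Lyapunov functions are homotopy spheres \cite{Wil67}. This fails in discrete time, as \cite{ZAA22} shows with a particular Lyapunov function for $x\mapsto x/2$. Positive results are available for homeomorphisms without inputs, where an orientation preserving GAS map is conjugate to $x\mapsto x/2$ \cite{Ker34,HK54,Hus71,GM20}. Equivalences between ISS and $\ell_p$-gain properties under changes of coordinates are given in \cite{TKD17}. None of these results yields exponential estimates for general non-invertible dynamics.

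We answer the question for systems that are continuously differentiable near the origin. The answer has three parts.
\begin{enumerate}
\item On bounded sets of initial states, ISS equals expISS up to coordinates (Theorem~\ref{theo:semi}).
\item Globally and without inputs, GAS equals one-step norm contraction up to coordinates, after a finite-dimensional filter has been attached to the system (Theorem~\ref{theo:filter}). The filter does not act back on the system, and in general it cannot be omitted.
\item Globally and with inputs, the equivalence fails, and no finite-dimensional extension restores it (Theorem~\ref{theo:obstruction}).
\end{enumerate}
The last two are the main results, and to our knowledge all three are new. The first combines a reduction to the center manifold, known for non-invertible maps from \cite{AG94}, with a technique of Brown \cite{Bro61}. The filter is modeled on the mapping telescope of homotopy theory. The obstruction is an elementary form of the fact that the loop space of the $3$-sphere has cohomology in arbitrarily high degrees. For both notions see \cite{Hat02}.

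Section~\ref{sec:prel} fixes notation and Section~\ref{sec:prob} formulates the problem. The two positive results are proved in Section~\ref{sec:exp}. Section~\ref{sec:sgt} draws the consequences for small-gain theory and proves the obstruction. The example in Section~\ref{sec:ex} shows why the positive results take the form they do. Topological and local lemmas are collected in the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

We write $|\cdot|$ for the Euclidean norm, $B_r$ for the open ball of radius $r$ about the origin, $\nrm u:=\sup_k|u(k)|$ and $s_+:=\max\{s,0\}$. The classes $\K$, $\Ki$ and $\KL$ have their usual meaning. A function $V:\R^n\to\R_+$ is \emph{proper and positive definite} if it lies between two $\Ki$-functions of the norm.

A \emph{change of coordinates} is a homeomorphism of $\R^n$ that fixes the origin, as in \cite{GW16}. By invariance of domain, every proper continuous injection $\R^n\to\R^n$, and every continuous bijection, is a homeomorphism. An \emph{open cell} is an open subset of $\R^n$ that is homeomorphic to $\R^n$. Cohomology is singular, with rational coefficients.

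\subsection{Small-gain conditions}

Gains $\gamma_{ij}\in\Ki\cup\{0\}$, $1\le i,j\le N$, satisfy the \emph{small-gain condition} if $\gamma_{i_0i_1}\circ\dots\circ\gamma_{i_ki_0}<\id$ on $(0,\infty)$ for every cycle of indices. In this case there is an \emph{$\Omega$-path} \cite[Theorem~5.2]{DRW10}, that is, functions $\sigma_i\in\Ki$ with
\begin{equation}\label{eq:path}
\gamma_{ij}(\sigma_j(r))<\sigma_i(r)\qquad\text{for all $i,j$ and all } r>0 .
\end{equation}

\section{Problem statement}\label{sec:prob}

Let $G:\R^n\times\R^m\to\R^n$ be continuous with $G(0,0)=0$. The object of study is the system
\begin{equation}\label{eq:sys}
x(k+1)=G(x(k),u(k)),\qquad k\in\N,
\end{equation}
with solutions $x(k,\xi,u)$. Its zero-input map is $f:=G(\cdot,0)$. Two of our theorems use the following hypothesis.

\begin{assumption}\label{ass:C1}
The map $f$ is continuously differentiable in some neighborhood of the origin.
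\end{assumption}

\begin{definition}
System \eqref{eq:sys} is \emph{ISS} if there are $\beta\in\KL$ and $\gamma\in\K$ with
\begin{equation}\label{eq:ISS}
|x(k,\xi,u)|\le\beta(|\xi|,k)+\gamma(\nrm u)
\end{equation}
for all $k$, $\xi$ and bounded $u$. It is \emph{expISS} if one can take $\beta(s,k)=C\kappa^ks$ with $\kappa<1$. It is \emph{semiglobally expISS} if there are $\kappa<1$ and $\gamma\in\K$ such that for each $R>0$ there is a constant $C_R$ with
\begin{equation}\label{eq:semi}
|x(k,\xi,u)|\le C_R\kappa^k|\xi|+\gamma(\nrm u)\qquad\text{whenever }|\xi|\le R .
\end{equation}
The map $f$ is \emph{GAS} if \eqref{eq:ISS} holds for $u=0$.
\end{definition}

A change of coordinates $T$ replaces $G$ by $(z,u)\mapsto T(G(T^{-1}(z),u))$. It preserves ISS and GAS.

Split the state into blocks, $x=(x_1,\dots,x_N)$. Following \cite{GW16}, we say that the \emph{relaxed small-gain conditions} hold with horizon $M\ge1$ if
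\begin{equation}\label{eq:SG}
\V_i(x_i(M,\xi,u))\le\max\Big\{\max_j\gamma_{ij}(\V_j(\xi_j)),\ \gamma_{iu}(\nrm u)\Big\},\qquad i=1,\dots,N .
\end{equation}
Here the $\V_i$ are continuous, proper and positive definite, $\gamma_{iu}\in\K\cup\{0\}$, and the $\gamma_{ij}$ satisfy the small-gain condition. The horizon $M=1$ is the classical case. For a single block and an arbitrary $\V_1$, condition \eqref{eq:SG} merely asks for a finite-step ISS Lyapunov function. Necessity of \eqref{eq:SG} is therefore of interest when the $\V_i$ are simple, for instance norms, or when the blocks are small.

We ask whether every ISS system becomes expISS, and satisfies \eqref{eq:SG} with norms, after a change of coordinates. We also allow states to be added in the following way.

\begin{definition}\label{def:ext}
An \emph{extension} of \eqref{eq:sys} is a system $\tilde x(k+1)=\tilde G(\tilde x(k),u(k))$ on some $\R^{\tilde n}$, with $\tilde G$ continuous and $\tilde G(0,0)=0$, together with a continuous surjection $h:\R^{\tilde n}\to\R^n$ such that
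\[
h(\tilde G(\tilde x,u))=G(h(\tilde x),u)\qquad\text{for all }\tilde x,u .
\]
\end{definition}

The basic example is a cascade $(x,\zeta)\mapsto(G(x,u),F(x,\zeta,u))$ of the system with a \emph{filter} $F$. A change of coordinates turns an extension into an extension.

\section{Exponential Stability Theorems}\label{sec:exp}

\subsection{Semiglobal exponential ISS}

The first result needs no additional states.

\begin{theorem}\label{theo:semi}
If system \eqref{eq:sys} is ISS and satisfies Assumption~\ref{ass:C1}, then it is semiglobally expISS after a change of coordinates.
\end{theorem}

\begin{proof}
\emph{Step 1: zero input.} Take the coordinates $(p,w)$ and the homeomorphism $f_c$ of Lemma~\ref{lem:center}. If $c>0$, choose an open ball $B\subset\R^c$ about the origin whose closure lies in the basin of attraction of $f_c$. Choose $M\geq 1$ with $f_c^k(\overline B)\subset B$ for all $k\ge M$. Put $U_j:=f_c^{|j|M}(B)$ for $j\le0$ and $U_j:=2^jB$ for $j>0$. These cells satisfy the hypotheses of Lemma~\ref{lem:straight}, and
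\[
f_c^k(U_j)\subset U_{j+1-\lfloor k/M\rfloor}\qquad (j\le-1,\ k\in\N).
\]
Let $S$ be given by that lemma and set $z=S^{-1}(p)$. If $2^{j-1}\le|z|<2^j$ with $j\le-1$, then $p\in U_j$, and so
\[
|z(k)|<2^{j+2-\lfloor k/M\rfloor}\le8\cdot2^{-\lfloor k/M\rfloor}|z| .
\]
We use $(z,w)$ as the new state and call it $x$ again. Solutions starting near the origin stay in the region where Lemma~\ref{lem:center} applies. Hence there are $C\ge1$, $\kappa_0<1$ and $\delta>0$ with $|x(k,\xi,0)|\le C\kappa_0^k|\xi|$ for $|\xi|\le\delta$.

\emph{Step 2: inputs.} Let \eqref{eq:ISS} hold in the new coordinates. Choose $K\geq1$ with $C\kappa_0^K\le1/2$ and put $\kappa:=2^{-1/K}$. By continuity of $G$ we may enlarge $\gamma$ so that
\[
|x(k,\xi,u)-x(k,\xi,0)|\le g:=\gamma(\nrm u)\qquad\text{for }k\le K,\ |\xi|\le\delta .
\]
Let $|\xi|\le\delta$. If $g\le\delta/2$, induction gives $|x(lK)|\le\delta$ and $|x(lK)|\le2^{-l}|\xi|+2g$ for all $l$. If $g>\delta/2$, then $|x(k)|\le\beta(\delta,0)+g$. In both cases
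\[
|x(k)|\le2C\kappa^k|\xi|+Lg,\qquad L:=\max\{2C+1,\ 1+2\beta(\delta,0)/\delta\}.
\]
Now let $\delta<|\xi|\le R$, and choose $k_0$ with $\beta(R,k_0)\le\delta/2$. For $k\le k_0$ we have $|x(k)|\le\beta(R,0)+g$. For $k\ge k_0$, either $g>\delta/2$ and $|x(k)|\le2g$, or $|x(k_0)|\le\delta$ and the previous estimate applies from time $k_0$ on. Thus \eqref{eq:semi} holds with gain $L\gamma$ and $C_R=\kappa^{-k_0}\max\{2C,\beta(R,0)/\delta\}$.
\end{proof}

\subsection{Global contraction by means of a filter}

Without inputs, a global result holds once a filter is attached, and its conclusion is as strong as the one in continuous time.

\begin{theorem}\label{theo:filter}
Let $f:\R^n\to\R^n$ be continuous and GAS, and let Assumption~\ref{ass:C1} hold. Then there are $d\le2n+19$ and a continuous $F:\R^n\times\R^d\to\R^d$ with the following property. For every $\lambda\in(0,1)$ there is a change of coordinates $T$ of $\R^{n+d}$ such that
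\begin{equation}\label{eq:contr}
|T(f(x),F(x,\zeta))|\le\lambda\,|T(x,\zeta)|\qquad\text{for all }(x,\zeta)\in\R^n\times\R^d .
\end{equation}
\end{theorem}

In particular, the cascade has a Lyapunov function whose level sets are spheres. The core of the proof is the following statement, which involves no differentiability.

\begin{proposition}\label{prop:filter}
Let $f$ be continuous and GAS. Suppose that, after a change of coordinates, $|f(x)|\le\theta|x|$ near the origin for some $\theta<1$. Then the conclusion of Theorem~\ref{theo:filter} holds with $d=2n+1$.
\end{proposition}

The filter stores a past state together with its age, and from these it predicts the present state. The Lyapunov function counts the time that remains until all stored states of the same size have decayed. A wrong prediction triggers a reset. The difficulty is that the filter must be continuous, so that partial resets occur and could recur forever. We exclude this by a reset path along which the prediction stays accurate.

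\begin{proof}
After a further change of coordinates of the form $x\mapsto c|x|^{p-1}x$ we may assume
\begin{equation}\label{eq:loc}
|f(x)|\le|x|/20\qquad\text{for }|x|\le20 .
\end{equation}
The filter state is $\zeta=(v,\tau)\in Z:=\R^{2n}\times\R$, where $v=(a,b)$ with $a,b\in\R^n$.

\emph{Step 1: prediction.} Define $\Phi:Z\to\R^n$ by $\Phi(v,\tau):=a$ for $\tau\le0$ and, for $i\in\N$ and $\mu\in[0,1]$, by
\begin{align*}
\Phi\big(v,i+\tfrac{1-\mu}2\big)&:=f^i\big(\mu a+(1-\mu)b\big),\\
\Phi\big(v,i+1-\tfrac\mu2\big)&:=f^i\big(\mu b+(1-\mu)f(a)\big).
\end{align*}
The formulas agree where they overlap, so $\Phi$ is continuous. For $\tau\ge0$ we have $\Phi(v,\tau+1)=f(\Phi(v,\tau))$. Put $\iota(y):=(y,0,0)\in Z$, so that $\Phi\circ\iota=\id$. We claim that there is a homotopy $\Gamma_t:Z\to Z$, $t\in[0,1]$, with
\begin{equation}\label{eq:rewind}
\Gamma_0=\id,\qquad\Gamma_1=\iota\circ\Phi,\qquad\Phi\circ\Gamma_t=\Phi .
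\end{equation}
On each slab $l/2\le\tau\le(l+1)/2$, $l\in\N$, the map $\Phi$ has the form $f^i(g+\mu(w-g))$. Here $w$ is one of $a,b$, the vector $g$ depends only on the other one, and $\mu=1$ on the lower face of the slab. For $t\in[0,1]$ set
\[
\delta:=(2t-1)(1-\mu),\qquad
\mu_t:=\tfrac12\big(\sqrt{\delta^2+4\mu}+\delta\big),\qquad
\nu_t:=\tfrac12\big(\sqrt{\delta^2+4\mu}-\delta\big).
\]
Then $\mu_t\nu_t=\mu$, $\nu_0=1$, and $\mu_t$ runs monotonically from $\mu$ to $1$. Hence $(w,\mu)\mapsto(g+\nu_t(w-g),\mu_t)$ deforms the slab into its lower face. It preserves $\Phi$ and leaves that face fixed, and we extend it by the identity on $\{\tau\le l/2\}$. Run the deformation of the $l$th slab during the time interval $[2^{-l-2},2^{-l-1}]$. On a bounded set only finitely many of these act, so the result is continuous. At time $1/2$ all points lie in $\{\tau\le0\}$, where $\Phi=a$. During $[1/2,1]$ move $b$ and $\tau$ linearly to zero. This proves \eqref{eq:rewind}.

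\emph{Step 2: nominal dynamics.} By \eqref{eq:loc}, $|\Phi(v,\tau)|\le|v|$ whenever $|v|\le1$. Since $f$ is GAS, $\Phi(v,\tau)\to0$ as $\tau\to\infty$, uniformly for bounded $v$. So there is $\vartheta\in\Ki$ with $\vartheta\ge\id$ and
\begin{equation}\label{eq:horizon}
|\Phi(v,\tau)|\le1\qquad\text{whenever }\tau_+\ge\vartheta(|v|)-1 .
\end{equation}
Define
\[
c(v,\tau):=\max\{2\vartheta(|v|)-\tau,\ |\tau|\}.
\]
Then $c(v,\tau)\ge\vartheta(|v|)\ge|v|$. In particular, $|\Phi(\zeta)|\le c(\zeta)$ if $c(\zeta)\le1$.

Given $\zeta=(v,\tau)$, write $p:=\vartheta(|v|)$ and $s:=(c(v,\tau_+)-1)_+$. Let $H(\zeta):=(v',\tau')$, where $v'$ is the nonnegative multiple of $v$ with $\vartheta(|v'|)=\min\{p,s\}$, and $\tau':=\min\{\tau_++1,s\}$. The map $H$ is continuous. There are two cases.
\begin{itemize}
\item[(A)] If $\tau_++1\le p$, then $s=2p-\tau_+-1\ge p$. So $H(\zeta)=(v,\tau_++1)$ and $\Phi(H(\zeta))=f(\Phi(\zeta))$.
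\item[(B)] If $\tau_++1>p$, then $s<\tau_++1$, so $\tau'=s\ge\vartheta(|v'|)$. By \eqref{eq:horizon}, both $\Phi(\zeta)$ and $\Phi(H(\zeta))$ lie in $\overline B_1$.
\end{itemize}
In both cases $c(H(\zeta))=s$, and therefore
\begin{equation}\label{eq:cdec}
c(H(\zeta))\le(c(\zeta)-1)_+ .
\end{equation}

\emph{Step 3: tolerance.} We construct a continuous $\varepsilon:\R^n\to(0,2]$, equal to $2$ on $\overline B_1$, with the following property. If $y=\Phi(\zeta)$ and $|x-y|\le3\varepsilon(y)$, then
\begin{equation}\label{eq:tol}
|f(x)-y'|\le\varepsilon(y')\qquad\text{for every $y'$ on the segment from $\Phi(H(\zeta))$ to $f(x)$.}
\end{equation}
The function $W(y):=\sum_{k\ge0}|f^k(y)|$ is continuous. It satisfies $W(y)\ge|y|$ and $W(f(y))=W(y)-|y|$ everywhere, and $W(y)\le\frac{20}{19}|y|$ for $|y|\le20$. We take $\varepsilon:=\varphi\circ W$, where $\varphi$ is positive, nonincreasing, equal to $2$ on $[0,4]$ and affine between consecutive integers.

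If $W(y)\le5$, then $|x|\le11$. Both end points of the segment then lie in $\overline B_1$, and \eqref{eq:tol} holds. Next let $i\le W(y)\le i+1$ with an integer $i\ge5$. Then $|y|>4$, so we are in case (A), and $W(f(y))\le i-3$. These $y$ form a compact set. We can therefore choose $\varphi(i)\in(0,\varphi(i-1)]$ so small that $|x-y|\le3\varphi(i)$ implies both $|f(x)-f(y)|\le\varphi(i-1)$ and $W\le i-1$ on the segment. As $\varepsilon(y)\le\varphi(i)$ and $\varepsilon(y')\ge\varphi(i-1)$, this gives \eqref{eq:tol}.

\emph{Step 4: the filter.} Let $q(x,\zeta):=|x-\Phi(\zeta)|/\varepsilon(\Phi(\zeta))$ be the relative prediction error, and define
\[
F(x,\zeta):=\begin{cases}
H(\zeta), & q\le2,\\
\Gamma_{2q-4}(H(\zeta)), & 2\le q\le5/2,\\
\iota\big((6-2q)\Phi(H(\zeta))+(2q-5)f(x)\big), & 5/2\le q\le3,\\
\iota(f(x)), & q\ge3 .
\end{cases}
\]
By \eqref{eq:rewind}, $F$ is continuous and $\Phi(F(x,\zeta))$ lies on the segment from $\Phi(H(\zeta))$ to $f(x)$. For $q\ge3$ it equals $f(x)$. Together with \eqref{eq:tol} this yields
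\begin{equation}\label{eq:qnext}
q(f(x),F(x,\zeta))\le1\qquad\text{for all }(x,\zeta).
\end{equation}

\emph{Step 5: a Lyapunov function.} Set
\[
\Lambda(\zeta,r):=r+(r-1)_+\max\{c(F(x,\zeta)):q(x,\zeta)\le r\}.
\]
This function is continuous, $\Lambda(\zeta,\cdot)\in\Ki$, and $\Lambda(\zeta,r)=r$ for $r\le1$. Let
\[
V(x,\zeta):=\max\{c(\zeta),\ \Lambda(\zeta,q(x,\zeta))\},
\]
and let $V^+$ be its value at $(f(x),F(x,\zeta))$. By \eqref{eq:qnext}, $V^+\le\max\{c(F(x,\zeta)),1\}$. We show that $V^+<V$ whenever $V>0$.
\begin{itemize}
\item If $q\ge2$, then $V\ge2+c(F(x,\zeta))>V^+$.
\item If $q\le2$ and $V>1$, then $F=H(\zeta)$, and $V^+\le\max\{c(\zeta)-1,1\}<V$ by \eqref{eq:cdec}.
\item If $0<V\le1$, then $q\le V$ and $c(\zeta)\le V$. Hence $F=H(\zeta)=0$ and $|x|\le c(\zeta)+2q\le3V$. So $V^+=|f(x)|/2\le3V/40$.
\end{itemize}

\emph{Step 6: coordinates.} Let $e$ be the nonnegative multiple of $x-\Phi(\zeta)$ with norm $\Lambda(\zeta,q)$, and let $\hat v$ be the nonnegative multiple of $v$ with norm $\vartheta(|v|)$. The map $(x,v,\tau)\mapsto z:=(e,\hat v,\tau)$ is a continuous bijection of $\R^{3n+1}$ fixing the origin, hence a change of coordinates. In these coordinates
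\[
V=\max\{|e|,\ 2|\hat v|-\tau,\ |\tau|\},
\]
which is positively homogeneous and positive definite.

The function $\rho_0(r):=\max\{V^+:V\le r\}$ is continuous and nondecreasing, with $\rho_0(0)=0$ and $\rho_0(r)<r$ for $r>0$. Thus $\rho:=(\rho_0+\id)/2$ is of class $\Ki$, and $\rho<\id$. Let $\alpha$ map $[\rho(1),1]$ affinely and increasingly onto $[\lambda,1]$, and extend it by the equation $\alpha\circ\rho=\lambda\alpha$. Then $\alpha\in\Ki$, and $T:=\alpha(V)\,z/|z|$, with $T(0):=0$, is a change of coordinates that satisfies \eqref{eq:contr}.
\end{proof}

To obtain the local hypothesis of the proposition we use a theorem of Husch \cite{Hus71}. Let an orientation preserving homeomorphism of $\R^l$, $l\ne4,5$, be extended to the sphere $\R^l\cup\{\infty\}$, and suppose that its forward and backward iterates are equicontinuous at all points except $0$ and $\infty$. Then it is topologically conjugate to $z\mapsto z/2$. This applies to orientation preserving GAS homeomorphisms, because their forward and backward iterates converge locally uniformly on $\R^l\setminus\{0\}$ to $0$ and $\infty$.

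\begin{proof}[Proof of Theorem~\ref{theo:filter}]
Take $(p,w)$ and $f_c$ from Lemma~\ref{lem:center}. If $c=0$, Proposition~\ref{prop:filter} applies at once. Otherwise let $B$ and $M$ be as in the proof of Theorem~\ref{theo:semi}. The basin $\mathcal B$ of $f_c$ is the increasing union of the open cells $f_c^{-jM}(B)$, so it is an open cell by Brown's theorem \cite{Bro61}.

Let $A_0:=\operatorname{diag}(\pm\frac12,\frac12,\dots,\frac12)\in\R^{6\times6}$, with the sign chosen so that $f_c\times A_0$ preserves orientation. Husch's theorem gives a homeomorphism $\Theta:\R^{c+6}\to\mathcal B\times\R^6$ with $(f_c\times A_0)(\Theta(z))=\Theta(z/2)$. Put $U_j:=\Theta(B_{2^{j/4}})$ for $j\le0$, and continue the sequence by large balls for $j>0$. For $j\le0$ the map $f_c\times A_0$ sends $U_j$ to $U_{j-4}$. In the coordinates of Lemma~\ref{lem:straight} it therefore reduces the norm by at least the factor $1/4$ near the origin.

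Since also $|w^+|\le\theta|w|$, the GAS map $f\times A_0$ on $\R^{n+6}$ satisfies the hypothesis of Proposition~\ref{prop:filter}. The filter given there, together with the six linear states, has dimension $2(n+6)+1+6=2n+19$.
\end{proof}

\section{Small-Gain Theorems up to Coordinates}\label{sec:sgt}

\subsection{Non-conservative small-gain theorems}

The results above extend the converse small-gain theorem of \cite{GW16} to systems with arbitrarily slow decay.

\begin{corollary}\label{cor:SG}
Let Assumption~\ref{ass:C1} hold, and consider \eqref{eq:SG} with $\V_i=|\cdot|$ and $\gamma_{ij}=\frac12\id$.
\begin{enumerate}
\item If system \eqref{eq:sys} is ISS, there are a change of coordinates and gains $\gamma_{iu}$ with the following property. For every $R>0$ there is a horizon $M$ such that \eqref{eq:SG} holds for all $|\xi|\le R$, all inputs and every splitting of the new state.
\item The map $f$ is GAS if and only if some cascade $(f(x),F(x,\zeta))$, after a change of coordinates, satisfies \eqref{eq:SG} globally with $M=1$ for every splitting of its state.
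\end{enumerate}
\end{corollary}

\begin{proof}
For the first claim use Theorem~\ref{theo:semi}, take $\gamma_{iu}=2\gamma$, and choose $M$ with $C_R\kappa^M\sqrt n\le1/4$. For the second use Theorem~\ref{theo:filter} with $\lambda=1/(2\sqrt{n+d})$. Conversely, \eqref{eq:SG} with $M=1$ makes the cascade GAS, and hence $f$ as well.
\end{proof}

\begin{remark}
If the filter of Theorem~\ref{theo:filter} is attached to system \eqref{eq:sys} with inputs, continuity gives $|z(k+1)|\le\lambda|z(k)|+\gamma_R(|u(k)|)$ for $z=T(x,\zeta)$ and $|z(k)|\le R$, with some $\gamma_R\in\Ki$. One might hope that for ISS systems a better filter makes $\gamma_R$ independent of $R$. The next theorem excludes this.
\end{remark}

\subsection{An obstruction for systems with inputs}

Call a subset $B$ of the state space \emph{$M$-step invariant} if every solution that starts in $B$ lies in $B$ at time $M$, for all inputs with $\nrm u\le\pi$.

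\begin{theorem}\label{theo:obstruction}
There is an ISS system \eqref{eq:sys} with $n=4$, $m=3$ and $G\in C^\infty$ that has the following property. For every extension and every $M\ge1$, some state of the extension lies in no bounded, open, contractible, $M$-step invariant set. Consequently:
\begin{enumerate}
\item no extension is expISS;
\item no extension satisfies the relaxed small-gain conditions with norms $\V_i$, or with scalar blocks and arbitrary $\V_i$, whatever the horizon and the gains.
\end{enumerate}
\end{theorem}

In the system below, the input steers the state along a $3$-sphere for a long time. An extension that kept this motion inside a contractible set would have to remember more of the input than fits into its dimension, unless the set reaches further out.

\begin{proof}
\emph{Step 1: the system.} Identify $\R^4$ with the quaternions and $\R^3$ with the imaginary quaternions. For $i\in\N$ let $S_i:=\{|x|=i\}$. For $j\ge1$ let $D_j$ be the open ball of radius $1/4$ about the real point $p_j:=-(j+\frac12)$. Choose smooth nonnegative functions $\phi,\chi$ on $\R_+$ and $\psi$ on $\R^4$ as follows, where $i,j\ge1$ are integers.
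\begin{itemize}
\item $\phi(r)=i-1$ for $|r-i|\le1/8$, $\phi(r)\le i-1$ for $|r-i|\le1/4$, and $\phi(r)=0$ for all other $r$.
\item $\chi(i)=1$, and $\chi$ vanishes outside the intervals $|r-i|<1/8$.
\item $\psi(p_j)=2j$, $\psi\le2j$ on $D_j$, and $\psi$ vanishes outside the balls $D_j$.
\end{itemize}
Define
\begin{equation}\label{eq:quat}
G(x,u):=\phi(|x|)\,e^{\chi(|x|)u}\,\frac x{|x|}+\psi(x),\qquad G(0,u):=0 .
\end{equation}
This map is smooth, since its first term vanishes for $|x|<7/4$.

The set $Y:=\R_+\cup\bigcup_iS_i$ misses all $D_j$ and is invariant for all inputs. Indeed, $S_i$ is mapped into $S_{i-1}$, and a point $r\in\R_+$ is mapped into $\R_+$ if $\chi(r)=0$ and into some $S_{i-1}$ otherwise. On $D_j$ we have $G=\psi\in Y$ and $|G(x,u)|\le2|x|$. Outside these balls, $|G(x,u)|\le(|x|-\frac34)_+$. So each solution visits $\bigcup_jD_j$ at most once. It follows that $|x(k)|\le2|\xi|$ for all $k$, and $x(k)=0$ for $k\ge4|\xi|+3$. The system is thus ISS, with $\beta(s,k)=2se^{4s+3-k}$ and any gain.

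\emph{Step 2: an invariant set must reach further.} Consider an extension $(\tilde G,h)$ on $\R^{\tilde n}$, and let $M\ge1$. Fix $k$ such that $2k\ge\tilde n$ and $M$ divides $k+1$. Let $B\subset\R^{\tilde n}$ be open, contractible and $M$-step invariant. We claim that
\begin{equation}\label{eq:claim}
p_j\in h(B)\ \text{ and }\ j\ge k+2\quad\Longrightarrow\quad p_{j+1}\in h(B).
\end{equation}
Pick $\tilde\xi\in B$ with $h(\tilde\xi)=p_j$, and let $D\subset\R^3$ be the closed ball of radius $\pi$. Let $E(u_1,\dots,u_k)$ be the state reached from $\tilde\xi$ under the inputs $0,u_1,\dots,u_k$. Then $E:D^k\to B$ is continuous, and by \eqref{eq:quat}
\[
h(E(u_1,\dots,u_k))=R\,e^{u_k}\cdots e^{u_1},\qquad R:=2j-k>|p_{j+1}| .
\]
Since $e^u=-1$ on $\partial D$, the map $h\circ E$ has the constant value $x_*:=(-1)^kR$ on $\Sigma:=(\partial D)^k$.

Suppose that $h(B)\subset X:=\R^4\setminus\{p_{j+1}\}$. Let $W\subset X$ be an open ball about $x_*$, and let $O:=B\cap h^{-1}(W)$. The set $O$ is open and contains $E(\Sigma)$. Let $\omega$ generate $H^3(X,W)\cong\mathbb Q$. As $B$ is contractible, the coboundary $\delta:H^2(O)\to H^3(B,O)$ is onto. Hence $h^*\omega=\delta\eta$ for some $\eta\in H^2(O)$.

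Let $\Delta_i:(D,\partial D)\to(D^k,\Sigma)$ be the inclusion of the $i$th factor, with the other coordinates fixed at points of $\partial D$. Then $hE\Delta_i(u)=(-1)^{k-1}Re^u$. This map induces a homeomorphism from $D/\partial D$ onto $S_R$. Moreover, $S_R\subset X$ is a homotopy equivalence, because $S_R$ encloses $p_{j+1}$. By naturality,
\[
\delta\big((E\Delta_i)^*\eta\big)=(hE\Delta_i)^*\omega\ne0\qquad\text{in }H^3(D,\partial D).
\]
So the class $E^*\eta\in H^2(\Sigma)$ is nonzero on each factor of $\Sigma=(S^2)^k$. By the K\"unneth formula $E^*\eta=\sum_in_ia_i$ with all $n_i\ne0$, where $a_i$ is the generator coming from the $i$th factor. Since $a_i^2=0$,
\[
E^*(\eta^k)=k!\,n_1\cdots n_k\;a_1\cdots a_k\ne0 .
\]
Thus $H^{2k}(O)\ne0$. But an open subset of $\R^{\tilde n}$ has no cohomology in degrees $\ge\tilde n$. This contradiction proves \eqref{eq:claim}.

Now take any state in $h^{-1}(p_{k+2})$. If $B$ contains it, then $h(B)$ contains $p_j$ for all $j\ge k+2$. Since $h$ is continuous, $B$ is unbounded.

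\emph{Step 3: consequences.} For an expISS system there is an $M$ such that all sufficiently large balls are $M$-step invariant. This gives the first consequence.

For the second, suppose that \eqref{eq:SG} holds, and take an $\Omega$-path \eqref{eq:path}. For large $r$ the bounded open set $\prod_i\{\V_i<\sigma_i(r)\}$ is $M$-step invariant. Its connected component containing the origin is $M$-step invariant too, because the set of admissible inputs is connected and $\tilde G(0,0)=0$. In both stated cases this component is convex, and for large $r$ it contains any given state. This contradicts Step~2.
\end{proof}

\begin{remark}
Theorem~\ref{theo:obstruction} also rules out a discrete-time version of the $H_\infty$ estimate of \cite{GSW99}. Suppose that an extension of \eqref{eq:quat} satisfied
\[
\sum_{k=0}^K|\tilde x(k)|^2\le C|\tilde x(0)|^2+\sum_{k=0}^{K-1}\gamma(|u(k)|)\qquad\text{for all }K,
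\]
with $\gamma\in\K$, and let $\nrm u\le\pi$. Then $|\tilde x(k)|^2\le C|\tilde x(0)|^2/(K+1)+\gamma(\pi)$ for some $k\le K$. Restarting at time $k$ gives
\[
|\tilde x(K)|^2\le\frac{C^2}{K+1}|\tilde x(0)|^2+(C+K)\gamma(\pi).
\]
For $K\ge2C^2$ all large balls would be $K$-step invariant. So in equivalences such as those of \cite{TKD17}, the term involving the initial state cannot in general be made quadratic.
\end{remark}

\section{Example}\label{sec:ex}

We show that the filter in Theorem~\ref{theo:filter} cannot be omitted, and that Assumption~\ref{ass:C1} cannot be dropped from Theorem~\ref{theo:semi}.

Replace the quaternions by the complex plane, keeping $\phi$, $S_i$, $D_j$ and $Y$. Let $\alpha_j,\beta_j$ be smooth $[0,1]$-valued functions with compact support in $D_j$, such that $\beta_j(p_j)=1$ and $\alpha_j=1$ on the support of $\beta_j$. Consider the smooth map
\[
f(x):=\phi(|x|)\frac x{|x|}+\sum_{j\ge1}2j\,\alpha_j(x)\,e^{2\pi\mathrm i\beta_j(x)} .
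\]
It sends $D_j$ into $Y$, so it is GAS by the argument given for \eqref{eq:quat}. Furthermore $f(D_j)\supset S_{2j}$, whence $f^j(D_j)\supset S_{j+1}$, and the circle $S_{j+1}$ encloses $D_j$.

For any change of coordinates $T$ the function $|T|$ has no local maximum, because $T$ is an open map. An estimate $|T(f^k(x))|\le C\kappa^k|T(x)|$ with $\kappa<1$ would therefore give
\[
0<\sup_{D_j}|T|\le\max_{S_{j+1}}|T|\le C\kappa^j\sup_{D_j}|T| ,
\]
which is false for large $j$. So $f$ is not globally exponentially stable in any coordinates. Since it vanishes near the origin, Proposition~\ref{prop:filter} shows that five filter states suffice to turn it into a contraction.

The same pattern can be placed at the origin. Use the circles $S_i'$ of radius $2^i$, $i\in\Z$, and the discs $D_j'$ of radius $2^{j-2}$ about $-\frac32 2^j$, $j\le-2$. Take a continuous $\phi$ with $0\le\phi(r)\le\frac34r$, $\phi(2^i)=2^{i-1}$ and $\phi=0$ on the intervals $[\frac54 2^j,\frac74 2^j]$. Replace the coefficient $2j$ by $2^{\lceil j/2\rceil}$, and sum over $j\le-2$. The resulting map is continuous. It is GAS, since each solution again meets at most one disc. For $k=\lceil j/2\rceil-j$ we have $f^k(D_j')\supset S_{j+1}'$, and $k\to\infty$ as $j\to-\infty$. Hence this map is not even locally exponentially stable in any coordinates.

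\section{Conclusion}

For discrete-time systems that are smooth near the origin, the equivalence of asymptotic and exponential stability up to coordinates holds semiglobally. Without inputs it holds globally, once a filter of dimension linear in $n$ is attached. In these two senses, small-gain conditions with norms and linear gains are necessary, however slow the decay. With inputs the global statement is false for every finite-dimensional extension, so the exponential hypothesis in the converse theorem of \cite{GW16} is a real restriction and not a matter of coordinates.

As in continuous time, these are existence results and do not by themselves make stability easier to verify. We do not know whether Theorem~\ref{theo:filter} holds for maps that are merely continuous at the origin. The least possible filter dimension, and the least $n$ for which Theorem~\ref{theo:obstruction} holds, also remain open.

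\appendix
\section{Auxiliary lemmas}

\subsection{Nested cells}

The two lemmas below adapt the argument of \cite{Bro61} to a two-sided sequence of cells.

\begin{lemma}\label{lem:push}
Let $V\subset W$ be open cells containing the origin, and let $C\subset V$ and $K\subset W$ be compact. Then there is a change of coordinates $g$ that is the identity on $C$ and outside $W$, and that satisfies $g(V)\supset K$.
\end{lemma}

\begin{proof}
Use charts of $V$ and $W$ onto $\R^n$ that fix the origin. Let $C'\subset V$ be a closed chart ball about the origin with $C$ in its interior. A radial stretching in the chart of $W$ gives a homeomorphism $b$, compactly supported in $W$ and equal to the identity on a neighborhood $O$ of the origin, with $b(V)\supset K\cup C'$. A radial contraction in the chart of $V$ gives a change of coordinates $a$, supported in $C'$, with $a(C)\subset O$. Then $g:=a^{-1}\circ b\circ a$ is the identity on $C$, and $g(V)\supset a^{-1}(K\cup C')=K\cup C'$.
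\end{proof}

\begin{lemma}\label{lem:straight}
Let $U_j\subset\R^n$, $j\in\Z$, be bounded open cells with $\overline{U_j}\subset U_{j+1}$, $\bigcap_jU_j=\{0\}$ and $\bigcup_jU_j=\R^n$. Then there is a change of coordinates $S$ with $U_{j-1}\subset S(B_{2^j})\subset U_j$ for all $j$.
\end{lemma}

\begin{proof}
We construct changes of coordinates $S_j$ with
\[
\overline{U_{j-1}}\subset S_j(B_{2^j})\qquad\text{and}\qquad S_j(\overline B_{2^j})\subset U_j .
\]
Choose $\epsilon>0$ with $\overline B_\epsilon\subset U_0$. Apply Lemma~\ref{lem:push} with $V=B_\epsilon$, $W=U_0$, $C=\{0\}$, $K=\overline{U_{-1}}$, and put $S_0(x):=g(\epsilon x)$.

Let $S_j$ be given, $j\ge0$. Precomposing it with a radial homeomorphism that is the identity on $\overline B_{2^j}$ gives $S'$ with $S'(\overline B_{2^{j+1}})\subset U_j$. Apply Lemma~\ref{lem:push} with $V=S'(B_{2^{j+1}})$, $W=U_{j+1}$, $C=S'(\overline B_{2^j})$, $K=\overline{U_j}$. Then $S_{j+1}:=g\circ S'$ has the required properties and equals $S_j$ on $\overline B_{2^j}$.

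Let $S_j$ be given, $j\le0$. Precomposing it with a radial homeomorphism that is the identity outside $B_{2^j}$ gives $S'$ with $\overline{U_{j-1}}\subset S'(B_{2^{j-1}})$. Apply Lemma~\ref{lem:push} with $V=U_{j-1}$, $W=S'(B_{2^j})$, $C=\overline{U_{j-2}}$, $K=S'(\overline B_{2^{j-1}})$. Then $S_{j-1}:=g^{-1}\circ S'$ has the required properties and equals $S_j$ outside $B_{2^j}$.

Define $S(0):=0$, and $S:=S_j$ on the closed annulus between the radii $1$ and $2^j$. Then $S$ is a bijection with $S(B_{2^j})=S_j(B_{2^j})$. It is continuous, also at the origin, because the $U_j$ shrink to that point.
\end{proof}

\subsection{Reduction near the origin}

The next lemma is a form of the reduction principle for non-invertible maps, cf.\ \cite{AG94,HPS77}. We include a short proof.

\begin{lemma}\label{lem:center}
Let $f$ be GAS and satisfy Assumption~\ref{ass:C1}. Then there are a change of coordinates $x\mapsto(p,w)\in\R^c\times\R^{n-c}$, a number $\theta<1$, and a homeomorphism $f_c$ of $\R^c$ with a locally asymptotically stable fixed point at the origin, such that near the origin the successor $(p^+,w^+)$ of $(p,w)$ satisfies
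\[
p^+=f_c(p),\qquad|w^+|\le\theta|w| .
\]
\end{lemma}

\begin{proof}
Let $A:=Df(0)$. Split the state as $(x,y)$ along the spectral subspaces for the eigenvalues of modulus $\ge1$ and $<1$. After a linear change of coordinates there are $b<a<1$ with $|Ax|\ge a|x|$ and $|Ay|\le b|y|$. On the product we use the maximum of the two norms. Choose $\eta>0$ with $\theta:=b+2\eta<a-\eta$. Compose $f-A$ with the radial retraction onto a small ball. This changes $f$ only away from the origin, and makes $f-A$ globally $\eta$-Lipschitz. We work with the modified map.

Let two points satisfy $|\Delta y|\le|\Delta x|$. Then so do their images, and $|\Delta x^+|\ge(a-\eta)|\Delta x|$. The graph transform therefore acts on the $1$-Lipschitz functions $y=\ell(x)$ with $\ell(0)=0$. In the norm $\sup_x|\ell(x)|/|x|$ it is a contraction with factor $\theta/(a-\eta)$. Let $\ell$ be its fixed point. The map induced on the graph of $\ell$ is a homeomorphism $f_c$ of the $x$-space, whose inverse has Lipschitz constant at most $1/(a-\eta)$. The origin is locally asymptotically stable for $f_c$, because it is so for $f$.

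With $w:=y-\ell(x)$ we have $|x^+-f_c(x)|\le\eta|w|$ and $|w^+|\le\theta|w|$. Along a solution, consecutive terms of the sequence $f_c^{-k}(x(k))$ thus differ by at most $\eta(a-\eta)^{-k-1}\theta^k|w|$. The limit $p$ of this sequence depends continuously on the initial point. It satisfies $p^+=f_c(p)$ and $|p-x|\le K|w|$ for a constant $K$. In particular, $(x,y)\mapsto(p,w)$ is proper and fixes the origin.

If two points have the same $(p,w)$, then $|\Delta y|\le|\Delta x|$, and so
\[
(a-\eta)^k|\Delta x|\le|\Delta x(k)|\le2K\theta^k|w|\qquad\text{for all }k .
\]
Hence the two points coincide. The map is therefore injective, and it is a change of coordinates.
\end{proof}

\end{document}
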